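\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{microtype}
\numberwithin{equation}{section}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}

\subjclass[2020]{35J60, 35J70, 35B65, 35P30, 32W20}
\keywords{Hessian operator, Dirichlet eigenvalue, boundary regularity, Liouville theorem, iterative method}

\begin{document}

\title[Smoothness of Hessian eigenfunctions]{Smoothness up to the boundary of Hessian eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

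\begin{abstract}
We prove that the first eigenfunction of the complex $m$-Hessian operator, $1<m<n$, in a smooth bounded strongly pseudoconvex domain of $\C^n$ is smooth up to the boundary, and real analytic there when the data are. The same holds for the real Hessian operators in uniformly convex domains. The best regularity previously known was $C^{1,1}$.

Both results come from a boundary regularity theorem for $C^{1,1}$ solutions of Hessian equations with an arbitrary non-negative H\"older right-hand side. Its proof rests on a Liouville theorem in the half-space, valid under a sharp rank condition on the boundary values.

We also show that, for smooth data, the inverse iteration converges at a geometric rate. This includes the Monge-Amp\`ere case, and for $m<n$ the convergence holds in every $C^j$ norm up to the boundary.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

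In a smooth domain, the first Dirichlet eigenfunction of the Laplacian is smooth up to the boundary by Schauder theory. For the Monge-Amp\`ere and Hessian operators this theory is not available. The right-hand side of the eigenvalue equation vanishes on the boundary, and its positivity is what normally makes the equation elliptic.

For the real Monge-Amp\`ere operator in a uniformly convex domain, Lions \cite{Lio85} constructed an eigenfunction which is smooth inside and $C^{1,1}$ up to the boundary. Global smoothness came much later. It was proved by Hong, Huang and Wang \cite{HHW11} in the plane, and by L\^e and Savin \cite{LS17} in all dimensions, following Savin's $C^2$ estimate \cite{Sav14}. Wang \cite{Wang94} extended Lions' theorem to the real Hessian operators. The complex theory was started by Badiane and Zeriahi \cite{BZ23,BZ24} and by Chu, Liu and McCleerey \cite{CLM24}. Lu and Zeriahi \cite{LZ25} then obtained uniqueness for general measures, together with a convergent iterative scheme. For the intermediate Hessian operators, real or complex, the regularity up to the boundary has to our knowledge remained at $C^{1,1}$; see \cite{CLM26} for a recent use of it.

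Let $\Omega\Subset\C^n$ be a smooth strongly $m$-pseudoconvex domain, which means that it has a smooth strictly $m$-subharmonic defining function. Let $f\in C^\infty(\overline\Omega)$ be positive. We write $S_m(u)$ for the $m$-th elementary symmetric function of the eigenvalues of $(u_{j\bar k})$. Up to a dimensional constant, this is the density of $(dd^cu)^m\wedge\beta^{n-m}$, where $\beta=dd^c|z|^2$. The eigenvalue problem asks for $\lambda>0$ and a negative $m$-subharmonic function $\varphi$ such that
\begin{equation}\label{eq: eigen}
S_m(\varphi)=(-\lambda\varphi)^mf\ \text{ in }\Omega,\qquad \varphi=0\ \text{ on }\partial\Omega .
\end{equation}
By \cite{CLM24} it has a solution $\varphi\in C^\infty(\Omega)\cap C^{1,1}(\overline\Omega)$. By \cite{LZ25}, every eigenfunction of finite energy is a multiple of this one. Our first main result settles its boundary regularity in strongly pseudoconvex domains when $m<n$.

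\begin{theorem}\label{thm: complex}
Assume $1<m<n$ and that $\Omega$ is strongly pseudoconvex. Then $\varphi\in C^\infty(\overline\Omega)$, and the linearization of $S_m$ at $\varphi$ is uniformly elliptic on $\overline\Omega$. If $\partial\Omega$ and $f$ are real analytic, then $\varphi$ is real analytic on $\overline\Omega$.

More generally, if $\Omega$ is strongly $m$-pseudoconvex, these conclusions hold near every boundary point at which the Levi form has rank at least $m$.
\end{theorem}

The proof is the same for the real operators.

\begin{theorem}\label{thm: real}
Assume $1<m<n$ and let $\Omega\Subset\R^n$ be a smooth uniformly convex domain. Then the eigenfunction of
\[
\sigma_m(D^2\varphi)=(-\lambda\varphi)^m\ \text{ in }\Omega,\qquad\varphi=0\ \text{ on }\partial\Omega,
\]
belongs to $C^\infty(\overline\Omega)$. It is real analytic on $\overline\Omega$ if $\partial\Omega$ is real analytic.

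More generally, if $\Omega$ is uniformly $(m-1)$-convex, these conclusions hold near every boundary point at which at least $m$ principal curvatures are non-zero.
\end{theorem}

Together with \cite{LS17}, this shows that in a smooth uniformly convex domain the eigenfunctions of all the real Hessian operators are globally smooth.

The difficulty is the passage from $C^{1,1}$ to $C^2$. If $\varphi$ were known to be $C^2$ up to the boundary, an algebraic computation would show that the equation is elliptic there. A bounded Hessian, however, may take degenerate values arbitrarily close to the boundary, and then the estimates of Evans and Krylov \cite{CC95,Kry83} do not apply. Our next result excludes this behaviour, and requires no lower bound on the right-hand side other than zero.

\begin{theorem}\label{thm: local intro}
Let $1<m<n$, and let $\Omega\subset\C^n$ be smooth and strongly pseudoconvex near $z_0\in\partial\Omega$. Let $B$ be a ball centered at $z_0$, and let $u\in C^{1,1}(\overline\Omega\cap B)$ be negative and $m$-subharmonic in $\Omega\cap B$, with $u=0$ on $\partial\Omega\cap B$. If $F=S_m(u)$ is H\"older continuous up to the boundary, then $u$ is $C^{2,\alpha}$ up to the boundary near $z_0$, for some $\alpha>0$. If $F$ is smooth up to the boundary, then so is $u$ near $z_0$.
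\end{theorem}

The case $F\equiv0$ is allowed. This is in contrast with the Monge-Amp\`ere equation: Bedford and Demailly \cite{BD88} found a strongly pseudoconvex domain whose pluricomplex Green function is not $C^2$ up to the boundary. Theorem \ref{thm: local} below treats general boundary values, in both the real and the complex setting.

As in \cite{Sav14}, we blow up at the boundary and classify the limits. The new ingredient is the classification, Theorem \ref{thm: Liouville}. After subtracting its boundary values, a limit is concave in the tangential directions; this is a form of the one-sided boundary estimate of Caffarelli, Nirenberg and Spruck \cite{CNS84}. We use this concavity to touch a blow-down of the limit from above by a quadratic solution. The Hopf lemma can then be applied to the linearization at the quadratic, which is uniformly elliptic, so no ellipticity is needed along the unknown solution. Savin's small perturbation theorem \cite{Sav07} carries the conclusion back to $u$.

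Our last result concerns the inverse iteration of Abedin and Kitagawa \cite{AK20}, which was brought to the complex setting in \cite{Zer25,LZ25}. It is defined by
\begin{equation}\label{eq: iteration}
S_m(u_{k+1})=R(u_k)(-u_k)^mf,\qquad R(u):=\frac{\int_\Omega(-u)S_m(u)\,dV}{\int_\Omega(-u)^{m+1}f\,dV},
\end{equation}
with zero boundary values. The convergence obtained in \cite{LZ25} is in $L^1$ and comes without a rate.

\begin{theorem}\label{thm: iteration}
Assume $1\le m\le n$ and that $\Omega$ is strongly $m$-pseudoconvex. There is $\theta\in(0,1)$ with the following property. For every bounded $u_0\not\equiv0$ in the finite energy class $\mathcal E^1_m(\Omega)$, there are an eigenfunction $u_\infty$ and a constant $C$ such that
\[
\sup_\Omega\left|\frac{u_k}{u_\infty}-1\right|+|R(u_k)-\lambda^m|\le C\theta^k,\qquad k\ge1 .
\]
If $m<n$ and the Levi form has rank at least $m$ everywhere, then $\theta$ can be chosen so that, for every $j$, we have $\|u_k-u_\infty\|_{C^j(\overline\Omega)}\le C_j\theta^k$ for all large $k$.
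\end{theorem}

We do not prove boundary smoothness for the complex Monge-Amp\`ere eigenfunction $(m=n)$, nor at points where the Levi form has rank $m-1$. Our Liouville theorem is false in those cases (Example \ref{ex: rank}), so a proof there would have to use the positivity of the right-hand side inside the domain.

The paper is organized as follows. Section \ref{sect: prelim} collects the algebraic facts and the perturbation lemma that we need. Section \ref{sect: Liouville} contains the Liouville theorem, and Section \ref{sect: Dirichlet} the general boundary regularity theorem. Theorems \ref{thm: complex} and \ref{thm: real} are deduced in Section \ref{sect: eigen}, and Theorem \ref{thm: iteration} is proved in Section \ref{sect: iteration}.

\section{Preliminaries}\label{sect: prelim}

\subsection{Hessian operators}
We treat the real and complex cases together, in $\R^N$ with $N=n$ or $N=2n$ respectively. Let $M$ be a real symmetric $N\times N$ matrix. In the real case we set $[M]=M$. In the complex case $[M]$ is the $n\times n$ Hermitian matrix defined by $[D^2u]=(u_{j\bar k})$. In both cases $M\mapsto[M]$ is linear and surjective, and it sends non-zero semipositive matrices to non-zero semipositive matrices. We put $S(M)=\sigma_m([M])$.

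Let $\Gamma_m$ be the cone where $\sigma_1,\dots,\sigma_m>0$. We use the same symbol for vectors of any length and for the matrices having them as eigenvalues. The following facts are classical \cite{Wang09,Bl05}. The cone $\Gamma_m$ is convex and contains the positive matrices. The function $\sigma_m^{1/m}$ is concave on $\overline\Gamma_m$ and vanishes on $\partial\Gamma_m$. The restriction of a matrix in $\Gamma_m$ to a hyperplane (a complex one in the Hermitian case) lies in $\Gamma_{m-1}$. Finally, if $(\mu|i)$ denotes $\mu\in\Gamma_m\subset\R^n$ with its $i$-th entry removed, then
\begin{equation}\label{eq: lower}
\sigma_{m-1}(\mu|i)\ge\frac mn\,\frac{\sigma_m(\mu)}{\max_j\mu_j}.
\end{equation}

For $t\ge0$ we consider the closed convex set
\[
\K_t:=\{M\;;\;[M]\in\overline\Gamma_m,\ S(M)\ge t\}.
\]
Its boundary is the part where $S(M)=t$. It is described by the function
\[
G_t(M):=\max\{s\in\R\;;\;M-sI\in\K_t\},
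\]
which is concave, non-decreasing in $M$, and vanishes exactly on $\partial\K_t$. We have
\begin{equation}\label{eq: G}
G_t(M+sI)=G_t(M)+s,\qquad|G_t(M)-G_{t'}(M)|\le C|t-t'|^{1/m},
\end{equation}
the second property being a consequence of the superadditivity of $\sigma_m^{1/m}$.

Let $F\ge0$ be continuous. In Sections \ref{sect: prelim} to \ref{sect: eigen}, a \emph{solution} of $S(D^2u)=F$ is a $C^{1,1}$ function such that $D^2u(x)\in\partial\K_{F(x)}$ almost everywhere. In the complex case, these are the $C^{1,1}$ $m$-subharmonic functions with $S_m(u)=F$. By Bony's maximum principle \cite{Bon67}, they are exactly the $C^{1,1}$ viscosity solutions of $G_{F(x)}(D^2u)=0$. In particular, a locally uniform limit of solutions with uniformly bounded Hessians is a solution, provided that the right-hand sides converge locally uniformly.

We call $M\in\partial\K_t$ \emph{elliptic} if $[M]$ has rank at least $m$.

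\begin{lemma}\label{lem: elliptic}
Let $M\in\partial\K_t$ be elliptic. Then $DS(M)$ is positive definite, and
\begin{equation}\label{eq: support}
DS(M)\cdot(M'-M)\ge0\quad\text{for all }M'\in\K_t .
\end{equation}
Moreover $G_{t'}(M')$ is a smooth function of $t'\ge0$ and $M'$ near $(t,M)$, and $DG_t(M)$ is a positive multiple of $DS(M)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the vector of eigenvalues of $[M]$. We must show that $\sigma_{m-1}(\mu|i)>0$ for all $i$. If $t>0$, this follows from \eqref{eq: lower}.

Assume that $t=0$ and that $\nu=(\mu|i)$ satisfies $\sigma_{m-1}(\nu)=0$. Then
\[
0=\sigma_m(\mu)=\mu_i\sigma_{m-1}(\nu)+\sigma_m(\nu)=\sigma_m(\nu).
\]
The real-rooted polynomial $\prod_j(s+\nu_j)$ thus has two consecutive zero coefficients. By Rolle's theorem all its coefficients of lower degree vanish too, that is, $\sigma_j(\nu)=0$ for all $j\ge m-1$. So $\nu$ has at most $m-2$ non-zero entries, and $[M]$ has rank at most $m-1$. This is a contradiction.

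The segment from $M$ to $M'$ lies in $\K_t$, where $S\ge S(M)$. This gives \eqref{eq: support}. The last statement follows from the implicit function theorem, applied to $S(M'-G_{t'}(M')I)=t'$.
\end{proof}

\subsection{Boundary values}
We write $x=(x',y)\in\R^{N-1}\times\R$ and $\HH=\{y>0\}$, with $y=\operatorname{Im}z_n$ in the complex case. Given a symmetric matrix $Q$ of size $N-1$, a vector $\xi\in\R^{N-1}$ and $c\in\R$, we set
\[
M(Q,\xi,c)=\begin{pmatrix}Q&\xi\\ \xi^T&c\end{pmatrix}.
\]
The upper left block of size $n-1$ in $[M(Q,\xi,c)]$ depends only on $Q$, and we denote it by $[Q]$. In the complex case it is the Levi form of $\frac12Qx'\cdot x'$ on the complex tangent space of $\partial\HH$.

\begin{definition}
The matrix $Q$ is \emph{regular} if $[Q]\in\Gamma_{m-1}$ and $[Q]$ has rank at least $m$.
\end{definition}

This is an open condition. It holds whenever $[Q]$ is positive definite and $m<n$.

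\begin{lemma}\label{lem: completion}
Let $Q$ be regular and $t\ge0$. For every $\xi$ there is a unique number $c(\xi)$ such that $M(Q,\xi,c(\xi))\in\partial\K_t$. This matrix is elliptic, and $G_t(M(Q,\xi,c))>0$ for $c>c(\xi)$.
\end{lemma}

\begin{proof}
Only the last diagonal entry of $[M(Q,\xi,c)]$ depends on $c$. Hence, for $1\le j\le m$, the function $c\mapsto\sigma_j([M(Q,\xi,c)])$ is affine, and its slope is a positive multiple of $\sigma_{j-1}([Q])>0$. The set of $c$ for which $M(Q,\xi,c)\in\K_t$ is therefore a closed half-line, on which $S$ is strictly increasing. Its endpoint is $c(\xi)$. Finally, the rank of a matrix is at least that of any of its blocks.
\end{proof}

\subsection{Small perturbations}
We use Savin's theorem in the following form.

\begin{theorem}[\cite{Sav07}]\label{thm: Savin}
Let $G$ be a continuous non-decreasing function on symmetric matrices, and let $p$ be a quadratic polynomial with $G(D^2p)=0$. Assume that $G$ is smooth and uniformly elliptic in a ball centered at $D^2p$. There are $\eta_0,C_0>0$, depending only on $N$, on the radius of this ball and on the bounds for $G$ in it, such that every viscosity solution of $G(D^2v)=0$ in $B_1$ with $\sup_{B_1}|v-p|\le\eta\le\eta_0$ satisfies
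\[
\|v-p\|_{C^3(B_{1/4})}\le C_0\eta .
\]
\end{theorem}

The theorem in \cite{Sav07} states that $v-p$ is small in $C^{2,\alpha}(B_{1/2})$. The bound above then follows from the Schauder estimates for the linear equation satisfied by $v-p$. We need a version with a variable right-hand side, which we obtain by Caffarelli's iteration \cite{CC95}.

\begin{lemma}\label{lem: perturbation}
Let $p$ be a quadratic polynomial whose Hessian $M_0\in\partial\K_{t_0}$ is elliptic. Given $\gamma\in(0,1)$ and $\delta>0$, there is $\e>0$ with the following property. Let $u$ be a solution of $S(D^2u)=F$ in $\overline B_1$ which is twice differentiable at $0$, and assume that in $B_1$
\[
|u-p|\le\e,\qquad|F(0)-t_0|\le\e,\qquad|F(x)-F(0)|\le\e|x|^\gamma .
\]
Then $|D^2u(0)-M_0|\le\delta$.
\end{lemma}

\begin{proof}
Put $t=F(0)$ and $\alpha=\gamma/m$. By Lemma \ref{lem: elliptic}, Theorem \ref{thm: Savin} applies to $G_t$ with uniform constants, as long as $(t,D^2p)$ stays in a small neighborhood of $(t_0,M_0)$. Fix $\tau\in(0,1/4)$ so small that $C_0\tau^{1-\alpha}$ is less than a small dimensional constant. Then fix $\eta>0$ small, and finally $\e$ much smaller than $\eta^m$.

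We construct quadratic polynomials $p_k$ such that
\[
G_t(D^2p_k)=0,\qquad\sup_{B_{\tau^k}}|u-p_k|\le\eta\tau^{k(2+\alpha)},\qquad|D^2p_{k+1}-D^2p_k|\le C\eta\tau^{k\alpha}.
\]
By \eqref{eq: G} we can start with $p_0=p-\frac12G_t(M_0)|x|^2$.

Assume that $p_0,\dots,p_k$ have been found, and set $r=\tau^k$. Let $v$ be the viscosity solution of $G_t(D^2v)=0$ in $B_r$ with $v=u$ on $\partial B_r$; see \cite{HL09} for its existence and for the comparison principle. By \eqref{eq: G} we have $|G_t(D^2u)|\le\kappa:=C\e^{1/m}r^\alpha$ in $B_r$. Comparing $v$ with $u\pm\frac\kappa2(r^2-|x|^2)$, we get
\[
\sup_{B_r}|u-v|\le\tfrac12\kappa r^2\le\tfrac12\eta(\tau r)^{2+\alpha}.
\]
In particular $|v-p_k|\le2\eta r^{2+\alpha}$ in $B_r$. Since $\eta$ is small, $D^2p_k$ is close to $M_0$, and Theorem \ref{thm: Savin} applies to $r^{-2}v(rx)$. Let $p_{k+1}$ be the second order Taylor polynomial of $v$ at $0$. Then $G_t(D^2p_{k+1})=0$, the bound on $D^2p_{k+1}-D^2p_k$ holds, and by the choice of $\tau$,
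\[
\sup_{B_{\tau r}}|v-p_{k+1}|\le\tfrac12\eta(\tau r)^{2+\alpha}.
\]
This completes the induction.

The matrices $D^2p_k$ converge to $D^2u(0)$. Hence $|D^2u(0)-M_0|\le C\eta+C\e^{1/m}\le\delta$.
\end{proof}

\section{A Liouville theorem}\label{sect: Liouville}

In this section we fix $t\ge0$ and a regular matrix $Q$, and we write $G=G_t$ and $q(x')=\frac12Qx'\cdot x'$. Let $\mathcal S$ be the set of solutions $v\in C^1(\overline\HH)$ of
\[
S(D^2v)=t\ \text{ in }\HH,\qquad v(x',0)=q(x'),\qquad D^2v\in L^\infty(\HH).
\]
For $v\in\mathcal S$, the normal derivative $g_v(x'):=\partial_yv(x',0)$ is a Lipschitz function on $\R^{N-1}$. By Lemma \ref{lem: completion}, the set $\mathcal S$ contains the polynomials
\[
p_\xi(x',y):=q(x')+y\,\xi\cdot x'+\tfrac12c(\xi)y^2,\qquad\xi\in\R^{N-1}.
\]

\begin{theorem}\label{thm: Liouville}
Every $v\in\mathcal S$ is of the form $p_\xi+by$, with $\xi\in\R^{N-1}$ and $b\in\R$.
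\end{theorem}

For $t>0$ the equation is uniformly elliptic along $v$. The point of the theorem is the case $t=0$.

\subsection{Tangential concavity}

\begin{lemma}\label{lem: comparison}
Let $v\in\mathcal S$. Let $w\in C^1(\overline\HH)$ have bounded Hessian, with $G(D^2w)\ge0$ almost everywhere. If $w=v$ on $\partial\HH$ and $w-v$ is bounded from above, then $w\le v$.
\end{lemma}

\begin{proof}
Regularity is an open condition. By Lemma \ref{lem: completion} we can therefore choose $\eta>0$ small and $A$ large so that
\[
\psi:=q(x')-\eta|x'|^2+Ay^2
\]
satisfies $\delta:=G(D^2\psi)>0$. For $\e,R>0$ and $s\in(0,1)$, consider on the strip $0\le y\le R$ the function
\[
W:=(1-s)w+s\psi-v-\e y .
\]
The concavity of $G$ gives $G(D^2v+D^2W)\ge s\delta$ almost everywhere, while $G(D^2v)=0$. By \eqref{eq: G} and the monotonicity of $G$, the largest eigenvalue of $D^2W$ is at least $s\delta$ almost everywhere. By Bony's maximum principle, $W$ has no interior local maximum.

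Since $|v-q|\le Cy(1+|x|)$, the function $\psi-v$ tends to $-\infty$ as $|x'|\to\infty$, uniformly in the strip. So does $W$. On $\{y=0\}$ we have $W\le0$. Take $R$ so large that $\e R\ge1+\sup_\HH(w-v)$. Then $W\le0$ on $\{y=R\}$ as well, for all small $s$.

Thus $W\le0$ in the strip. We conclude by letting $s\to0$, then $R\to\infty$, and finally $\e\to0$.
\end{proof}

\begin{proposition}\label{prop: concave}
If $v\in\mathcal S$, then $x'\mapsto v(x',y)-q(x')$ is concave for every $y\ge0$. In particular $g_v$ is concave.
\end{proposition}

\begin{proof}
For $a\in\R^{N-1}$ set
\[
w(x',y)=\tfrac12\big(v(x'+a,y)+v(x'-a,y)\big)-q(a).
\]
Then $G(D^2w)\ge0$ by concavity of $G$, and $w=q$ on $\partial\HH$. The difference $w-v$ is bounded because $D^2v$ is. Lemma \ref{lem: comparison} gives $w\le v$, which is the midpoint concavity of $v-q$. The last statement follows from $g_v=\lim_{y\to0}(v-q)/y$.
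\end{proof}

\subsection{Classification of solutions}
We first treat two special forms of the normal derivative.

\begin{lemma}\label{lem: linear}
If $v\in\mathcal S$ and $g_v(x')=\xi\cdot x'$, then $v=p_\xi$.
\end{lemma}

\begin{proof}
By Taylor's formula, the function $v-q-y\,\xi\cdot x'$ is bounded by $Cy^2$, uniformly in $x'$. It is also concave in $x'$, so it is a function $\phi(y)$ of $y$ alone. Then $D^2v=M(Q,\xi,\phi'')$, and Lemma \ref{lem: completion} gives $\phi''=c(\xi)$ almost everywhere. Since $\phi(0)=\phi'(0)=0$, the result follows.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem: cone}
If $v\in\mathcal S$ and $g_v$ is positively homogeneous of degree one, then $g_v$ is linear.
\end{lemma}

\begin{proof}
Write $g=g_v$. Choose a point $e\ne0$ at which $g$ is differentiable, and put $\xi=\nabla g(e)$. By homogeneity $g(e)=\xi\cdot e$. Set
\[
U:=v-p_\xi,\qquad U_s(x',y):=U(x'+se,y),\quad s>0 .
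\]
The function $v_s:=p_\xi+U_s$ has Hessian $D^2v(x'+se,y)$ and boundary values $q$. So it belongs to $\mathcal S$, with a bound on the Hessian that is independent of $s$. Moreover
\[
g_{v_s}(x')-\xi\cdot x'=s\Big(g\big(e+\tfrac{x'}s\big)-g(e)-\xi\cdot\tfrac{x'}s\Big),
\]
and this tends to $0$ locally uniformly as $s\to+\infty$. The family $(v_s)$ is therefore relatively compact in $C^1_{\rm loc}(\overline\HH)$, and each of its limits as $s\to+\infty$ is an element of $\mathcal S$ with normal derivative $\xi\cdot x'$. By Lemma \ref{lem: linear} the only limit is $p_\xi$. In other words,
\[
\lim_{s\to+\infty}U(x'+se,y)=0\quad\text{for all }(x',y)\in\overline\HH .
\]
By Proposition \ref{prop: concave}, the function $s\mapsto U(x'+se,y)$ is concave on $\R$. A concave function with a finite limit at $+\infty$ is non-decreasing. Hence
\[
U\le0\quad\text{in }\HH .
\]

Now consider the operator $Lh:=DS(D^2p_\xi)\cdot D^2h$. It has constant coefficients, and it is elliptic by Lemmas \ref{lem: completion} and \ref{lem: elliptic}. Since $D^2v\in\K_t$, inequality \eqref{eq: support} gives $LU\ge0$. Thus $U$ is a non-positive $L$-subharmonic function with $U(0)=0$ and $\partial_yU(0)=g(0)=0$. The Hopf lemma forces $U\equiv0$, so $g(x')=\xi\cdot x'$.
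\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Liouville}]
Subtracting a multiple of $y$, we can assume that $g=g_v$ vanishes at $0$. Then $v(0)=0$ and $\nabla v(0)=0$. The functions $R^{-2}v(Rx)$ belong to $\mathcal S$ and have uniformly bounded Hessians. Along a sequence $R\to+\infty$ they converge in $C^1_{\rm loc}(\overline\HH)$ to some $v_\infty\in\mathcal S$. As $g$ is concave and Lipschitz, the normal derivative of $v_\infty$ is
\[
g_\infty(a)=\lim_{R\to+\infty}\frac{g(Ra)}R ,
\]
which is positively homogeneous. By Lemma \ref{lem: cone} it is linear.

The concavity of $g$ gives $g(x'+a)-g(x')\ge g_\infty(a)$ for all $x'$ and $a$. The same inequality for the pair $(x'+a,-a)$ is the reverse one, because $g_\infty$ is linear. Hence $g=g_\infty$, and Lemma \ref{lem: linear} finishes the proof.
\end{proof}

The rank condition cannot be dropped.

\begin{example}\label{ex: rank}
Let $2\le m\le n$, and let $x_j=\operatorname{Re}z_j$ in the complex case. The function
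\[
v=\max(|x_1|-y,0)^2+x_2^2+\dots+x_{m-1}^2
\]
is convex with bounded Hessian in $\HH$, and $[D^2v]$ has rank at most $m-1$. So $S(D^2v)=0$. Its boundary values are $x_1^2+\dots+x_{m-1}^2$, for which $[Q]$ lies in $\Gamma_{m-1}$ and has rank $m-1$. It is not twice differentiable at the origin.
\end{example}

\section{A general Dirichlet problem}\label{sect: Dirichlet}

Let $\Omega\subset\R^N$ be a domain which is smooth near $x_0\in\partial\Omega$, and let $\rho$ be a local defining function, negative in $\Omega$. Let $B$ be a small ball centered at $x_0$. We consider a solution $u\in C^{1,1}(\overline\Omega\cap B)$ of
\begin{equation}\label{eq: DP}
S(D^2u)=F\ \text{ in }\Omega\cap B,\qquad u=\psi\ \text{ on }\partial\Omega\cap B,
\end{equation}
where $\psi$ is smooth in $B$ and $0\le F\in C^\gamma(\overline\Omega\cap B)$ for some $\gamma\in(0,1)$.

After an orthogonal change of coordinates, unitary in the complex case, we can assume that $\partial_y$ is the inner normal at $x_0$. At each boundary point $x$ we have $\nabla(u-\psi)=a(x)\nabla\rho$, where $a$ is continuous. We denote by $Q$ the restriction of $D^2\big(\psi+a(x_0)\rho\big)(x_0)$ to the tangent hyperplane $\partial\HH$. If $u$ were $C^2$, this would be its tangential Hessian at $x_0$.

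\begin{theorem}\label{thm: local}
Assume that $Q$ is regular. Then there are $\alpha>0$ and a ball $B'$ centered at $x_0$ such that $u\in C^{2,\alpha}(\overline\Omega\cap B')$ and $DS(D^2u)$ is positive definite on $\overline\Omega\cap B'$.

If moreover $F\in C^{j,\gamma}$ up to the boundary for some $j\ge1$, then $u\in C^{j+2,\gamma}(\overline\Omega\cap B')$.
\end{theorem}

\begin{proof}
Put $t_0=F(x_0)$ and let $\Lambda$ be a bound for $|D^2u|$. The set
\[
\mathcal N_0:=\{M\in\partial\K_{t_0}\;;\;M=M(Q,\xi,c)\text{ for some }(\xi,c),\ |M|\le\Lambda\}
\]
is compact. By Lemma \ref{lem: completion} it consists of elliptic matrices.

\smallskip
\emph{Step 1.} We claim that if $x_k\in\Omega$ are points of twice differentiability of $u$ and $x_k\to x_0$, then $\operatorname{dist}(D^2u(x_k),\mathcal N_0)\to0$. It is enough to prove this along a subsequence of any given sequence.

We extend $u$ as a $C^{1,1}$ function to a neighborhood of $x_0$. Let $\bar x_k$ be the point of $\partial\Omega$ closest to $x_k$, let $r_k=|x_k-\bar x_k|$, and set
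\[
v_k(x):=r_k^{-2}\big(u(\bar x_k+r_kx)-u(\bar x_k)-r_k\nabla u(\bar x_k)\cdot x\big).
\]
The domains $\Omega_k=r_k^{-1}(\Omega-\bar x_k)$ converge smoothly to $\HH$ on compact sets. The functions $v_k$ vanish to first order at $0$ and have uniformly bounded Hessians. So a subsequence converges in $C^1_{\rm loc}(\R^N)$ to a function $v$, which solves $S(D^2v)=t_0$ in $\HH$ and satisfies $|D^2v|\le\Lambda$ there.

The function $\psi_k:=\psi+a(\bar x_k)\rho$ agrees with $u$ on $\partial\Omega\cap B$ and has the same gradient at $\bar x_k$. Taylor's formula for $\psi_k$ thus gives
\[
v_k(x)=\tfrac12D^2\psi_k(\bar x_k)x\cdot x+O(r_k|x|^3),\qquad x\in\partial\Omega_k .
\]
It follows that $v(x',0)=\frac12Qx'\cdot x'$. By Theorem \ref{thm: Liouville}, $v$ is a quadratic polynomial, and its Hessian $M_0$ belongs to $\mathcal N_0$.

Let $\nu_k=r_k^{-1}(x_k-\bar x_k)$. These unit vectors converge to the inner normal at $x_0$, and the ball of radius $1$ around $\nu_k$ lies in $\Omega_k$. The functions $w_k(x)=4v_k(\nu_k+x/2)$ converge uniformly on $\overline B_1$ to a quadratic polynomial with Hessian $M_0$. They solve $S(D^2w_k)=F_k$, where $F_k(x)=F(x_k+r_kx/2)$ satisfies
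\[
F_k(0)\to t_0,\qquad|F_k(x)-F_k(0)|\le Cr_k^\gamma|x|^\gamma .
\]
Lemma \ref{lem: perturbation} now gives $D^2u(x_k)=D^2w_k(0)\to M_0$. This proves the claim.

\smallskip
\emph{Step 2.} Let $\mathcal N$ be the closed $\delta$-neighborhood of $\mathcal N_0$. For $M\in\mathcal N$ and $t\ge0$ put $M_t=M-G_t(M)I\in\partial\K_t$. If $\delta$ is small and $|t-t_0|\le\delta$, Lemma \ref{lem: elliptic} shows that the matrices $DS(M_t)$ are uniformly positive definite, and that $M_t$ is Lipschitz in $t$, uniformly in $M$.

By Step 1, for almost every $x\in\Omega$ close to $x_0$ we have $D^2u(x)\in\mathcal N$ and $|F(x)-t_0|\le\delta$. At such points
\begin{equation}\label{eq: Bellman}
\inf_{M\in\mathcal N}\ DS(M_{F(x)})\cdot\big(D^2u(x)-M_{F(x)}\big)=0 .
\end{equation}
Indeed, every term is non-negative by \eqref{eq: support}, and the term with $M=D^2u(x)$ vanishes.

Equation \eqref{eq: Bellman} is a uniformly elliptic Bellman equation whose coefficients and free terms are bounded in $C^\gamma$. Being $C^{1,1}$, the function $u$ solves it in the viscosity sense. Solutions of such equations are $C^{2,\alpha}$, for some $\alpha>0$, up to any smooth part of the boundary on which their values are smooth \cite{Saf89} (see also \cite[Chapter 8]{CC95} and \cite{SS14}). This gives the first statement. The second follows by differentiating \eqref{eq: DP} and applying the linear Schauder estimates.
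\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: local intro}]
We take $\psi=0$. The function $u$ is negative and subharmonic, so $a(z_0)>0$ by the Hopf lemma. Hence $[Q]$ is a positive multiple of the Levi form at $z_0$. It is positive definite of rank $n-1\ge m$, so $Q$ is regular and Theorem \ref{thm: local} applies.
\end{proof}

\section{The eigenvalue problem}\label{sect: eigen}

We start from the following existence results. In a smooth strongly $m$-pseudoconvex domain, with $0<f\in C^\infty(\overline\Omega)$, problem \eqref{eq: eigen} has a solution in $C^\infty(\Omega)\cap C^{1,1}(\overline\Omega)$ \cite{CLM24}. The same is true for the real problem in a smooth uniformly $(m-1)$-convex domain, that is, when the vector of principal curvatures lies in $\Gamma_{m-1}$ at every boundary point \cite{Wang94}. In the real case we set $f=1$.

\begin{proof}[Proof of Theorems \ref{thm: complex} and \ref{thm: real}]
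The eigenfunction $\varphi$ solves \eqref{eq: DP} with $\psi=0$ and with $F=(-\lambda\varphi)^mf$, which is Lipschitz. Fix $x_0\in\partial\Omega$. The Hopf lemma gives $a(x_0)>0$. So $[Q]$ is a positive multiple of the Levi form in the complex case, and of the second fundamental form in the real case. In both cases $[Q]\in\Gamma_{m-1}$, by the assumption on $\Omega$.

Thus $Q$ is regular at every point where this form has rank at least $m$. If $\Omega$ is strongly pseudoconvex or uniformly convex, the rank is $n-1\ge m$ at every boundary point.

Near such a point, Theorem \ref{thm: local} shows that $\varphi$ is $C^{2,\alpha}$ up to the boundary and that $DS(D^2\varphi)$ is positive definite. Whenever $\varphi\in C^{j,\alpha}$ we have $F\in C^{j,\alpha}$, and then $\varphi\in C^{j+2,\alpha}$. Hence $\varphi$ is smooth up to the boundary near that point. Inside $\Omega$ the equation is elliptic by \eqref{eq: lower}, since $F>0$ there. When every boundary point is regular, compactness of $\overline\Omega$ gives uniform ellipticity.

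Finally, $S(D^2\varphi)-(-\lambda\varphi)^mf=0$ is an analytic equation when $f$ is analytic, and we have shown that it is elliptic at $\varphi$ up to the boundary. The analyticity statements follow from Morrey's theorem \cite{Mor58}, in the interior and at the boundary.
\end{proof}

\section{The iterative approach}\label{sect: iteration}

We return to $\C^n$, with $1\le m\le n$ and $\Omega$ strongly $m$-pseudoconvex. Let $(\lambda,\varphi)$ solve \eqref{eq: eigen}, with $\varphi\in C^\infty(\Omega)\cap C^{1,1}(\overline\Omega)$. Equations are now understood in the pluripotential sense \cite{Bl05}.

For $0\le h\in L^\infty(\Omega)$ there is a unique $m$-subharmonic $u\in C^0(\overline\Omega)$ with $S_m(u)=h$ and zero boundary values. It depends continuously, in the uniform norm, on $h\in L^p$ for $p>n/m$ \cite{DK14}. Its norm in a fixed H\"older space $C^{\gamma_0}(\overline\Omega)$ is controlled by $\|h\|_\infty$ \cite{Ch16}. The concavity of $S_m^{1/m}$ extends to these solutions by approximation.

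For bounded $g\le0$, we define $Tg$ by
\[
S_m(Tg)=(-\lambda g)^mf,\qquad Tg|_{\partial\Omega}=0 .
\]
The map $T$ is order preserving and positively homogeneous, and $T\varphi=\varphi$. The next proposition is a nonlinear version of Birkhoff's contraction argument \cite{Bir57}.

\begin{proposition}\label{prop: contraction}
There is $c\in(0,1)$ with the following property. If $0<a<b$ and $a\le g/\varphi\le b$ in $\Omega$, then $Tg/\varphi$ takes its values in a subinterval of $[a,b]$ of length at most $(1-c)(b-a)$.
\end{proposition}

\begin{proof}
By the comparison principle, $a\le Tg/\varphi\le b$. Let $L$ be the linearization of $S_m$ at $\varphi$. It is elliptic with smooth coefficients in $\Omega$, and $L\varphi=mS_m(\varphi)$.

We first construct a barrier. By the Hopf lemma, $\nabla\varphi\ne0$ on the closure of a collar $V=\{\varphi>-\delta\}$. Put $K=\Omega\setminus V$. Since $D^2\varphi$ is bounded, \eqref{eq: lower} gives $L^{j\bar k}\varphi_j\varphi_{\bar k}\ge c_1S_m(\varphi)$ in $V$. Let
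\[
\psi=e^{-A\varphi}-1\ge A|\varphi|,\qquad\text{with }c_1A\ge m2^m .
\]
Then $L\psi\ge0$ in $V$. Moreover, if $s:=\e Ae^{-A\varphi}\le1/2$, the function $\varphi+\e\psi$ is $m$-subharmonic, and in $V$
\[
S_m(\varphi+\e\psi)\ge(1-s)^{m-1}(1-s+c_1As)\,S_m(\varphi)\ge S_m(\varphi).
\]

Fix a ball $B_0\Subset\Omega$. One of the two following cases occurs.

\smallskip
\emph{Case 1: $g/\varphi\ge(a+b)/2$ on a set $E\subset B_0$ with $|E|\ge|B_0|/2$.} Concavity gives $L(Tg)\ge m(g/\varphi)S_m(\varphi)$. Hence $U:=(a\varphi-Tg)/(b-a)\ge0$ satisfies
\[
LU\le-\tfrac m2\,\mathbf 1_E\,S_m(\varphi).
\]
The Green function of $L$ in a smooth domain $\Omega'$ with $K\cup B_0\Subset\Omega'\Subset\Omega$ is bounded from below on $K\times B_0$. So $U\ge c_2>0$ on $K$, with $c_2$ independent of $g$. Comparing $U$ with a small multiple of $\psi$ in $V$, we get $U\ge c|\varphi|$ in $\Omega$. This means that $Tg/\varphi\ge a+c(b-a)$.

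\smallskip
\emph{Case 2: $g/\varphi\le(a+b)/2$ on a set $E\subset B_0$ with $|E|\ge|B_0|/2$.} Let $w_E\ge\varphi$ be the solution of
\[
S_m(w_E)=(1-\tfrac12\mathbf 1_E)^mS_m(\varphi)
\]
with zero boundary values. We claim that $w_E-\varphi\ge c_3>0$ on $K$, with $c_3$ independent of $E$.

If not, the H\"older bound provides a uniform limit $w$ of such functions which equals $\varphi$ at some point of $K$. Hessian measures pass to uniform limits. So $w\ge\varphi$, $S_m(w)\le S_m(\varphi)$, and $S_m(w)\ne S_m(\varphi)$. On the other hand, if $h$ is smooth with $Lh>0$ on a closed ball in $\Omega$, then $\varphi+\e h$ is $m$-subharmonic and satisfies $S_m(\varphi+\e h)\ge S_m(\varphi)$ on that ball for small $\e>0$. Hopf's barrier proof of the strong maximum principle therefore applies to $w-\varphi$. It gives $w\equiv\varphi$, a contradiction.

Comparing $w_E$ with $\varphi+\e\psi$ in $V$, we obtain $w_E-\varphi\ge c|\varphi|$ in $\Omega$. Now put $\eta=(b-a)/b\in(0,1)$. By concavity,
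\[
S_m\big(b(1-\eta)\varphi+b\eta w_E\big)^{1/m}\ge b\big(1-\tfrac\eta2\mathbf 1_E\big)S_m(\varphi)^{1/m}\ge S_m(Tg)^{1/m}.
\]
The comparison principle gives $Tg\ge b\varphi+(b-a)(w_E-\varphi)$. Hence $Tg/\varphi\le b-c(b-a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: iteration}]
The function $S_m(u_1)$ is bounded and $u_1<0$. By comparison with a multiple of the defining function, and by the Hopf lemma, $u_1/\varphi$ lies between two positive constants. Set $v_k=T^{k-1}u_1$ and $\theta=1-c$. Proposition \ref{prop: contraction} provides nested intervals $[a_k,b_k]\subset(0,+\infty)$ such that
\[
a_k\le v_k/\varphi\le b_k,\qquad b_k-a_k\le C\theta^k .
\]

By \eqref{eq: iteration} we have $u_{k+1}=\lambda^{-1}R(u_k)^{1/m}\,Tu_k$. So $u_k$ is a positive multiple of $v_k$, and $R(u_k)=R(v_k)$. The energy $\int_\Omega(-u)S_m(u)\,dV$ is non-increasing in $u$ (see \cite{BZ24}), and $R(\varphi)=\lambda^m$. Therefore
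\[
(a_k/b_k)^{m+1}\le\lambda^{-m}R(u_k)\le(b_k/a_k)^{m+1},
\]
that is, $\lambda^{-m}R(u_k)=1+O(\theta^k)$. The ratios $u_k/v_k$ then converge to a positive constant, with error $O(\theta^k)$. This proves the first statement.

Assume now that $m<n$ and that the Levi form has rank at least $m$ everywhere. The $u_k$, $k\ge1$, are bounded in $C^{\gamma_0}(\overline\Omega)$. By interpolation, $\|u_k-u_\infty\|_{C^\gamma}\le C\theta^k$ for $\gamma=\gamma_0/2$, after replacing $\theta$ by $\theta^{1/2}$.

By Theorem \ref{thm: complex} (or the linear theory if $m=1$), $u_\infty$ is smooth on $\overline\Omega$ and the linearization of $S_m$ at $u_\infty$ is uniformly elliptic. So for every $j\ge0$, the map $S_m$ is a local diffeomorphism near $u_\infty$, from the space of $C^{j+2,\gamma}(\overline\Omega)$ functions vanishing on the boundary to $C^{j,\gamma}(\overline\Omega)$. If $u$ is $C^2$-close to $u_\infty$ and $S_m(u)\ge0$, then $u$ is $m$-subharmonic: by Lemma \ref{lem: elliptic}, the set $\K_0$ coincides with $\{S\ge0\}$ near each of its elliptic boundary points. By uniqueness, the local inverse thus sends the right-hand side of \eqref{eq: iteration} to $u_{k+1}$. We obtain
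\[
\|u_{k+1}-u_\infty\|_{C^{j+2,\gamma}}\le C_j\big(\|u_k-u_\infty\|_{C^{j,\gamma}}+|R(u_k)-\lambda^m|\big)
\]
as soon as the quantity in parentheses is small enough. The second statement follows by induction on $j$.
\end{proof}

\begin{thebibliography}{HHW11}

\bibitem[AK20]{AK20} F. Abedin and J. Kitagawa, \emph{Inverse iteration for the Monge-Amp\`ere eigenvalue problem}, Proc. Amer. Math. Soc. \textbf{148} (2020), 4875--4886.

\bibitem[BZ23]{BZ23} P. Badiane and A. Zeriahi, \emph{The eigenvalue problem for the complex Monge-Amp\`ere operator}, J. Geom. Anal. \textbf{33} (2023).

\bibitem[BZ24]{BZ24} P. Badiane and A. Zeriahi, \emph{A variational approach to the eigenvalue problem for complex Hessian operators}, 2024.

\bibitem[BD88]{BD88} E. Bedford and J.-P. Demailly, \emph{Two counterexamples concerning the pluri-complex Green function in $\C^n$}, Indiana Univ. Math. J. \textbf{37} (1988), 865--867.

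\bibitem[Bir57]{Bir57} G. Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. \textbf{85} (1957), 219--227.

\bibitem[B{\l}05]{Bl05} Z. B{\l}ocki, \emph{Weak solutions to the complex Hessian equation}, Ann. Inst. Fourier \textbf{55} (2005), 1735--1756.

\bibitem[Bon67]{Bon67} J.-M. Bony, \emph{Principe du maximum dans les espaces de Sobolev}, C. R. Acad. Sci. Paris S\'er. A \textbf{265} (1967), 333--336.

\bibitem[CC95]{CC95} L. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. \textbf{43}, 1995.

\bibitem[CNS84]{CNS84} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations I. Monge-Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{37} (1984), 369--402.

\bibitem[Ch16]{Ch16} M. Charabati, \emph{Modulus of continuity of solutions to complex Hessian equations}, Internat. J. Math. \textbf{27} (2016).

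\bibitem[CLM26]{CLM26} C. Chen, J. Li and X.-N. Ma, \emph{Brunn-Minkowski inequality for the first complex $\sigma_2$-Hessian eigenvalue}, arXiv:2606.25678.

\bibitem[CLM24]{CLM24} J. Chu, Y. Liu and N. McCleerey, \emph{The eigenvalue problem for the complex Hessian operator on $m$-pseudoconvex manifolds}, arXiv preprint, 2024.

\bibitem[DK14]{DK14} S. Dinew and S. Ko{\l}odziej, \emph{A priori estimates for complex Hessian equations}, Anal. PDE \textbf{7} (2014), 227--244.

\bibitem[HL09]{HL09} F. R. Harvey and H. B. Lawson, \emph{Dirichlet duality and the nonlinear Dirichlet problem}, Comm. Pure Appl. Math. \textbf{62} (2009), 396--443.

\bibitem[HHW11]{HHW11} J. Hong, G. Huang and W. Wang, \emph{Existence of global smooth solutions to Dirichlet problem for degenerate elliptic Monge-Amp\`ere equations}, Comm. Partial Differential Equations \textbf{36} (2011), 635--656.

\bibitem[Kry83]{Kry83} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{47} (1983), 75--108.

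\bibitem[LS17]{LS17} N. Q. L\^e and O. Savin, \emph{Schauder estimates for degenerate Monge-Amp\`ere equations and smoothness of the eigenfunctions}, Invent. Math. \textbf{207} (2017), 389--423.

\bibitem[Lio85]{Lio85} P.-L. Lions, \emph{Two remarks on Monge-Amp\`ere equations}, Ann. Mat. Pura Appl. \textbf{142} (1985), 263--275.

\bibitem[LZ25]{LZ25} C. H. Lu and A. Zeriahi, \emph{A new approach to the Monge-Amp\`ere eigenvalue problem}, arXiv preprint, July 2025.

\bibitem[Mor58]{Mor58} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I, II}, Amer. J. Math. \textbf{80} (1958), 198--237.

\bibitem[Saf89]{Saf89} M. V. Safonov, \emph{On the classical solution of nonlinear elliptic equations of second order}, Math. USSR Izv. \textbf{33} (1989), 597--612.

\bibitem[Sav07]{Sav07} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

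\bibitem[Sav14]{Sav14} O. Savin, \emph{A localization theorem and boundary regularity for a class of degenerate Monge-Amp\`ere equations}, J. Differential Equations \textbf{256} (2014), 327--388.

\bibitem[SS14]{SS14} L. Silvestre and B. Sirakov, \emph{Boundary regularity for viscosity solutions of fully nonlinear elliptic equations}, Comm. Partial Differential Equations \textbf{39} (2014), 1694--1717.

\bibitem[Wa94]{Wang94} X.-J. Wang, \emph{A class of fully nonlinear elliptic equations and related functionals}, Indiana Univ. Math. J. \textbf{43} (1994), 25--54.

\bibitem[Wa09]{Wang09} X.-J. Wang, \emph{The $k$-Hessian equation}, in: Geometric analysis and PDEs, Lecture Notes in Math. \textbf{1977}, Springer, 2009, 177--252.

\bibitem[Zer25]{Zer25} A. Zeriahi, \emph{An iterative approach to the complex Monge-Amp\`ere eigenvalue problem}, arXiv preprint, 2025.

\end{thebibliography}

\end{document}
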